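\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}

\title[Ingleton's Conjecture on Base-Orderability]{Closed Sets of Presentations and Ingleton's Conjecture on Base-Orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1976, Ingleton conjectured that each critical graph $\Delta$, a certain kind of orientation of a complete bipartite graph, gives rise to an excluded minor $M(\Delta)$ for the class of base-orderable matroids. We prove this conjecture for all critical graphs, including those with obstructions, to which his description of $M(\Delta)$ does not apply. We show that $M(\Delta)$ is an excluded minor for strong base-orderability if and only if $\Delta$ has no obstruction, and that every excluded minor for base-orderability is a weak image of some $M(\Delta)$. Both classes therefore have at least $2^{r^2/4-O(r\log r)}$ excluded minors of rank $r$. Our proofs use reachability in digraphs, a special case of the closure operator that Bonin introduced to study extensions of presentations of transversal matroids.
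\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We settle a conjecture of Ingleton \cite{nonbo} on base-orderable matroids, which are the matroids in which any two bases can be matched so that each matched pair can be exchanged in both bases. The smallest matroid that is not base-orderable illustrates the conjecture. Label $M(K_4)$ so that its $3$-point lines are $\{x_1,y_1,a\}$, $\{x_2,y_2,a\}$, $\{x_1,y_2,b\}$, and $\{x_2,y_1,b\}$, and consider the bases $A=\{x_1,x_2,a\}$ and $B=\{y_1,y_2,b\}$. Draw an arc $e\to f$ when $e$ cannot replace $f$ in the basis that contains $f$. The arcs form the cycle $x_1\to y_1\to x_2\to y_2\to x_1$. No $x_i$ can be matched with a $y_j$, so both $x_1$ and $x_2$ would have to be matched with $b$.

Ingleton showed that every excluded minor for base-orderability fails for the same reason. If its rank is $r$, then it has two disjoint bases for which the arcs include an orientation of a complete bipartite graph on $r+1$ vertices, with no source or sink. He called such orientations critical graphs. He conjectured that, conversely, each critical graph $\Delta$ gives rise to an excluded minor $M(\Delta)$, which has, as far as possible, only the dependent sets that $\Delta$ forces.

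Ingleton's paper contains few proofs, and we follow the account by Bonin and Savitsky \cite{bs}, which is the closest earlier work. They showed that his description of the bases of $M(\Delta)$ is valid exactly when $\Delta$ lacks a structure that they called an obstruction, and they proposed a candidate for $M(\Delta)$ in the remaining case. Extending a result that Ingleton had stated, they proved the conjecture for an infinite family of matroids with six cyclic flats. They also gave data in support of the general conjecture. We know of no further progress on it.

Our approach is related to Bonin's work \cite{lattices} on extending a presentation of a transversal matroid by one element. He showed that the effect of the new element is governed by a closure operator whose closed sets form a distributive lattice. The connection is that a basis of $M(\Delta)$ has $r$ elements but must supply representatives for $r+1$ sets, so some element must be used twice. Using an element twice amounts to extending a presentation by a copy of that element, and the closed sets tell us when this is possible. When two bases can use the same element twice, they lie in a common strongly base-orderable matroid. In this setting, the obstructions are the nontrivial closed sets.

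In Section \ref{sec:closure}, we develop this idea, define the bases of $M(\Delta)$ for every critical graph, and construct the matchings that we need. When $\Delta$ has an obstruction, we do not use the construction in \cite{bs}; we impose one more circuit and one more cocircuit, both of which turn out to be forced. In Section \ref{sec:applic}, we prove the conjecture (Theorem \ref{thm:main}) and determine which matroids $M(\Delta)$ are also excluded minors for strong base-orderability (Theorem \ref{thm:sbo}). We also show that $M(\Delta)$ is the freest excluded minor with a given critical graph (Theorem \ref{thm:freest}), and we bound the number of excluded minors from below. We do not determine which weak images of $M(\Delta)$ are excluded minors.

The next section collects the results that we cite. Our matroid terminology follows Oxley \cite{oxley}.

\section{Background}\label{sec:background}

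We write $Z+f$ for $Z\cup\{f\}$ and $Z-e$ for $Z-\{e\}$. Let $Z_1$ and $Z_2$ be members of a family $\mcF$ of sets of equal size. A \emph{pairing} of $Z_1$ and $Z_2$ is a partition of their symmetric difference into pairs $\{e,f\}$ with $e\in Z_1$ and $f\in Z_2$. A \emph{selection} consists of $Z_1\cap Z_2$ along with one element from each pair. The pairing is an \emph{exchange ordering} in $\mcF$ if, for each such pair, both $Z_1-e+f$ and $Z_2-f+e$ are in $\mcF$. It is a \emph{strong exchange ordering} if all selections are in $\mcF$. A matroid is \emph{base-orderable} if any two bases have an exchange ordering in its family of bases, and \emph{strongly base-orderable} if any two bases have a strong one.

The first lemma is due to Brualdi and Scrimger \cite{brsc}, Brualdi \cite{induced}, and Ingleton \cite{related}; see also \cite{bs}.

\begin{lemma}\label{lem:classes}
Transversal matroids are strongly base-orderable. The class of base-orderable matroids and the class of strongly base-orderable matroids are each closed under minors, duals, direct sums, truncations, and matroid unions.
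\end{lemma}

The next lemma is the matroid union theorem \cite[Section 11.3]{oxley}.

\begin{lemma}\label{lem:union}
A set $W$ is independent in $M_1\vee M_2$ if and only if $|F|\leq r_{M_1}(F)+r_{M_2}(F)$ for all $F\subseteq W$.
\end{lemma}

If $M_1$ and $M_2$ have disjoint bases, then the bases of $M_1\vee M_2$ are the unions of such pairs of bases. We also use two exchange properties that Brualdi \cite{comments} proved.

\begin{lemma}\label{lem:brualdi}
Let $Z_1$ and $Z_2$ be bases of a matroid.
\begin{enumerate}
\item For each $e\in Z_1-Z_2$, there is an $f\in Z_2-Z_1$ for which both $Z_1-e+f$ and $Z_2-f+e$ are bases.
\item There is a bijection $\pi:Z_1-Z_2\to Z_2-Z_1$ for which $Z_1-e+\pi(e)$ is a basis for all $e\in Z_1-Z_2$.
\end{enumerate}
\end{lemma}

Let $\mcA=(A_i:i\in J)$ be a presentation of a transversal matroid $M[\mcA]$ of rank $|J|$. The \emph{support} $s_\mcA(F)$ of a set $F$ is $\{i:A_i\cap F\neq\emptyset\}$. For $I\subseteq J$, form $\mcA^I$ by adjoining one new element to the sets indexed by $I$. There is a greatest set $I'$ with $M[\mcA^{I'}]=M[\mcA^I]$; it is denoted by $\sigma_\mcA(I)$. The following result is from \cite[Theorems 3.1 and 3.7]{lattices}.

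\begin{thm}\label{thm:bonin}
The map $\sigma_\mcA$ is a closure operator on $J$, and unions of closed sets are closed. The closed sets are the supports $s_\mcA(F)$ of the independent sets $F$ with $|s_\mcA(F)|=|F|$, along with their intersections.
\end{thm}

Lastly, we recall Ingleton's digraphs. For disjoint bases $A$ and $B$ of a matroid $N$, the \emph{basis-exchange digraph} $\Omega^N_{A,B}$ has vertex set $A\cup B$. For $e\in A$ and $f\in B$, it has the arc $f\to e$ when $A-e+f$ is not a basis, and the arc $e\to f$ when $B-f+e$ is not a basis.

Let $A$ and $B$ be disjoint sets of size $r\geq3$. A digraph $\Delta$ on $A\cup B$ is a \emph{critical graph} if there are sets $X\subseteq A$ and $Y\subseteq B$ for which
\begin{enumerate}
\item $|X|+|Y|=r+1$,
\item the arcs of $\Delta$ form an orientation of the complete bipartite graph with parts $X$ and $Y$, and
\item each vertex in $X\cup Y$ has both an in-neighbor and an out-neighbor.
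\end{enumerate}
The next lemma is due to Ingleton; it is proved in \cite[Sections 2 and 3]{bs}.

\begin{lemma}\label{lem:critical}
If $N$ is an excluded minor for base-orderability, then $E(N)$ is the union of two disjoint bases $A$ and $B$ for which $\Omega^N_{A,B}$ has a critical graph as a subgraph.
\end{lemma}

\section{A closure operator and the bases of $M(\Delta)$}\label{sec:closure}

We begin with arbitrary bipartite digraphs, since our arguments pass to subgraphs that are not critical.

\subsection{Admissible sets}

Let $D$ be a digraph on a finite set $E$. Assume that $E$ is partitioned into two \emph{sides}, $E_X$ and $E_Y$, and that each arc has one end on each side. An arc $u\to w$, with tail $u$ and head $w$, is \emph{forward} if $u\in E_X$ and \emph{backward} otherwise. It \emph{enters} a set $Z$ if $u\notin Z$ and $w\in Z$. All paths and cycles are directed.

Fix integers $r$ and $k$. The \emph{level} of an $r$-element subset $Z$ of $E$ is
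$$\delta(Z)=k-|Z\cap E_X|.$$
If $\delta(Z)\geq1$, a \emph{witness} for $Z$ is a set of $\delta(Z)$ vertex-disjoint forward arcs that enter $Z$. If $\delta(Z)\leq0$, a witness is a set of $1-\delta(Z)$ vertex-disjoint backward arcs that enter $Z$. We call $Z$ \emph{admissible} if it has a witness. A pairing of two admissible sets is \emph{good} if all of its selections are admissible.

These notions have two symmetries. First, \emph{switching sides} and replacing $k$ by $r+1-k$ changes each level $\delta$ to $1-\delta$ and preserves witnesses. Second, we can reverse all arcs, replace $r$ by $|E|-r$, and replace $k$ by $|E_X|-k+1$. The new level of $E-Z$ is then $1-\delta(Z)$, and the reverse of a witness for $Z$ is a witness for $E-Z$. We call this symmetry \emph{duality}. Note that a pairing of $Z_1$ and $Z_2$ is also a pairing of their complements.

\subsection{Using an element twice}

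For $v\in E$, let $C_v$ consist of $v$ and its out-neighbors. Then $\mcC=(C_v:v\in E)$ is a presentation of the free matroid on $E$, and $s_\mcC(F)$ consists of $F$ and the in-neighbors of its elements. By Theorem \ref{thm:bonin}, the closed sets of $\sigma_\mcC$ are the sets that no arc enters. Thus, the closure $\sigma(z)$ of a vertex $z$ is the set of vertices that have a path to $z$, including $z$ itself. Let $\sigma^*(z)$ be its closure in the reversed digraph, that is, the set of vertices that can be reached from $z$.

The next lemma says that an admissible set $Z$ can use $z$ twice, once for each side, provided that no closed subset of $Z$ contains $z$.

\begin{lemma}\label{lem:twice}
Fix $z\in E$. Let $\mcF$ be the family of admissible sets $Z$ with $z\in Z$ and $\sigma(z)\not\subseteq Z$. If $\mcF\neq\emptyset$, then there is a strongly base-orderable matroid on $E$ whose bases are all admissible and include the members of $\mcF$. In particular, any two members of $\mcF$ have a good pairing.
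\end{lemma}

\begin{proof}
Let $T_X$ be the transversal matroid on $E$ that $(C_v:v\in E_X)$ presents. For $F\subseteq E$, let $\nu_X(F)$ be the greatest number of vertex-disjoint forward arcs that enter $F$. The set $F\cap E_X$ is independent in $T_X$, and each of its elements can be matched only to itself. Extending it to a basis of $F$ gives
$$r_{T_X}(F)=|F\cap E_X|+\nu_X(F).$$
Define $T_Y$ and $\nu_Y$ likewise, using backward arcs. An $r$-element set $Z$ is admissible if and only if $r_{T_X}(Z)\geq k$ and $r_{T_Y}(Z)\geq r+1-k$. Since admissible sets exist, $1\leq k\leq r$. Let $N_X$ and $N_Y$ be the truncations of $T_X$ and $T_Y$ to ranks $k$ and $r+1-k$. The admissible sets are then the $r$-element sets that span both $N_X$ and $N_Y$.

Fix $Z\in\mcF$. We claim that if $z\in F\subseteq Z$, then
\begin{equation}\label{eq:surplus}
r_{N_X}(F)+r_{N_Y}(F)\geq|F|+1.
\end{equation}
If $F$ spans one of the two matroids, then, since $Z$ spans the other, the left side is at least $r+1-|Z-F|$, which is $|F|+1$. If $F$ spans neither, then the left side is $|F|+\nu_X(F)+\nu_Y(F)$. Since $\sigma(z)\not\subseteq F$, the set $F$ is not closed, so some arc enters it. This proves the claim.

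Taking $F=\{z\}$ shows that $z$ is a loop of neither $N_X$ nor $N_Y$. By inequality (\ref{eq:surplus}) and Lemma \ref{lem:union}, the set $Z-z$ is independent in
$$G=(N_X/z)\vee(N_Y/z).$$
The ranks of $N_X/z$ and $N_Y/z$ add to $r-1$, so $Z-z$ is a basis of $G$, and each basis of $G$ is a union of bases of these two contractions. Adjoining $z$ to any basis of $G$ therefore gives an admissible set. By Lemma \ref{lem:classes}, the matroid that we get by adding $z$ to $G$ as a coloop has the required properties.
\end{proof}

Duality gives the following counterpart.

\begin{cor}\label{cor:never}
Fix $z\in E$. The conclusions of Lemma \ref{lem:twice} also hold for the family of admissible sets $Z$ with $z\notin Z$ and $\sigma^*(z)\cap Z\neq\emptyset$.
\end{cor}

We can sometimes create a suitable vertex $z$ by first pairing the two ends of an arc.

\begin{lemma}\label{lem:arc}
Let $Z_1$ and $Z_2$ be admissible sets with witnesses $\mu_1$ and $\mu_2$, where $|\mu_1|\geq2$. Let $u\to w$ be an arc in $\mu_1$ with $u\in Z_2$ and $w\notin Z_2$. The sets $Z_1$ and $Z_2$ have a good pairing if either of the following conditions holds.
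\begin{enumerate}
\item The vertex $u$ is on no arc of $\mu_2$, and the set $R^+$ of vertices other than $w$ that can be reached from $w$ in $D-u$ meets both $Z_1-Z_2$ and $Z_2-Z_1$.
\item The vertex $w$ is on no arc of $\mu_2$, and the set $R^-$ of vertices other than $u$ that have a path to $u$ in $D-w$ meets both $Z_1-Z_2$ and $Z_2-Z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Duality interchanges the two conditions, so assume that (1) holds. By switching sides, we may assume that $u\to w$ is forward. Consider $D-u$, with $r-1$ and $k-1$ in place of $r$ and $k$. There, $Z_1-w$ has level $\delta(Z_1)-1\geq1$, and the other arcs of $\mu_1$ form a witness for it. Also, $Z_2-u$ has level $\delta(Z_2)$ and witness $\mu_2$. Neither set contains $w$ and both meet $R^+$, so they have a good pairing by Corollary \ref{cor:never}.

Let $Z$ be a selection from that pairing, let $d$ be its level, and let $\mu$ be a witness for it. It suffices to show that $Z+u$ and $Z+w$ are admissible in $D$, since we can then adjoin the pair $\{w,u\}$. The set $Z+u$ has level $d$ and witness $\mu$. The set $Z+w$ has level $d+1$. If $d\geq1$, then $\mu$ together with $u\to w$ is a witness for it. If $d=0$, then $u\to w$ alone is a witness. If $d<0$, then at most one of the $1-d$ arcs of $\mu$ has tail $w$, so $-d$ of them enter $Z+w$, as needed.
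\end{proof}

\subsection{The family $\mcB(\Delta)$}

From now on, $\Delta$ is a critical graph on $E=A\cup B$, with $r$, $X$, and $Y$ as in the definition. Set $V=X\cup Y$, $A'=A-X$, and $B'=B-Y$, so $|A'|=|Y|-1$ and $|B'|=|X|-1$. We apply the notions above with
$$D=\Delta,\qquad E_X=X\cup B',\qquad E_Y=Y\cup A',\qquad k=|X|.$$
For an $r$-element set $Z$, we have
\begin{equation}\label{eq:level}
\delta(Z)=|X-Z|-|Z\cap B'|\qquad\text{and}\qquad 1-\delta(Z)=|Y-Z|-|Z\cap A'|.
\end{equation}
Set $S_x=C_x\cup B'$ for $x\in X$, and $S_y=C_y\cup A'$ for $y\in Y$. By (\ref{eq:level}), an $r$-element set is admissible if and only if it contains a transversal of $(S_x:x\in X)$ and a transversal of $(S_y:y\in Y)$. Equivalently, it is a transversal of both of the set systems
$$\bigl(\{e\}\cup\{f\in B:f\not\to e\}\,:\,e\in A\bigr)\quad\text{and}\quad\bigl(\{f\}\cup\{e\in A:e\not\to f\}\,:\,f\in B\bigr).$$
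When there is no obstruction, these common transversals are the bases of Ingleton's matroid; see \cite[Section 5]{bs}.

In our terms, an \emph{obstruction} is a closed set $W$ with $\emptyset\neq W\subsetneq V$. Thus, $\Delta$ has no obstruction if and only if the subgraph on $V$ is strongly connected. Each minimal nonempty closed subset of $V$ is a strong component. Since $V$ contains no source, such a set contains a cycle, and so has at least two vertices in each of $X$ and $Y$. Two such sets would be joined by an arc, so there is only one; call it $P$. Likewise, there is a unique strong component $Q\subseteq V$ that no arc leaves, and it has at least two vertices in each of $X$ and $Y$. For all $z\in V$, we have
\begin{equation}\label{eq:PQ}
P\subseteq\sigma(z)\qquad\text{and}\qquad Q\subseteq\sigma^*(z).
\end{equation}
If $\Delta$ has no obstruction, then $P=Q=V$. Otherwise $P$ and $Q$ are disjoint.

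Let $\mcB(\Delta)$ be the family of admissible sets $Z$ for which
\begin{equation}\label{eq:guards}
P\not\subseteq Z\qquad\text{and}\qquad Q\cap Z\neq\emptyset.
\end{equation}
Every $r$-element set satisfies (\ref{eq:guards}) when $P=Q=V$, so in that case $\mcB(\Delta)$ is Ingleton's family. Switching sides preserves $\mcB(\Delta)$. Duality preserves $k$ and interchanges $P$ and $Q$, so the complements of the sets in $\mcB(\Delta)$ form the family of the reversed critical graph. We will not know that $\mcB(\Delta)$ is the family of bases of a matroid until Section \ref{sec:applic}.

\medskip
\noindent\textsc{Example 1.} If $\Delta$ is the $4$-cycle in the introduction, then $\mcB(\Delta)$ is the family of bases of $M(K_4)$. The smallest critical graph with an obstruction has $r=7$. It consists of two $4$-cycles, on $P$ and on $Q$, with all other arcs directed from $P$ to $Q$.
\medskip

\begin{lemma}\label{lem:neighbors}
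Both $A$ and $B$ are in $\mcB(\Delta)$. For $e\in A$ and $f\in B$, we have $A-e+f\in\mcB(\Delta)$ if and only if $f\not\to e$, and $B-f+e\in\mcB(\Delta)$ if and only if $e\not\to f$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $A$ and $Z=A-e+f$. Each of these sets omits at most one vertex of $X$ and contains at most one vertex of $Y$, so it satisfies (\ref{eq:guards}). Any cycle in $\Delta$ contains two disjoint backward arcs. Both enter $A$, which has level $0$. If $e\in A'$ and $f\in B'$, then $Z$ has level $-1$ and both arcs enter $Z$. If just one of $e$ and $f$ is in $V$, then $Z$ has level $0$ and at least one of the two arcs enters $Z$. If $e\in X$ and $f\in Y$, then $Z$ has level $1$, and the only forward arc that could enter $Z$ is $e\to f$. That arc is present if and only if $f\not\to e$.
\end{proof}

\subsection{Sets that partition the vertices}

Lemma \ref{lem:twice} and Corollary \ref{cor:never} handle two members of $\mcB(\Delta)$ when some vertex of $V$ is in both or in neither. We now treat the remaining pairs.

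\begin{thm}\label{thm:split}
Let $Z_1$ and $Z_2$ be in $\mcB(\Delta)$, with $Z_1\cap Z_2\neq\emptyset$. Assume that each vertex of $V$ is in exactly one of them. If $\Delta$ has an obstruction, assume also that each of them contains at least two vertices of $Q$. Then $Z_1$ and $Z_2$ have a good pairing.
\end{thm}

\begin{proof}
Set $V_i=V\cap Z_i$, $X_i=X\cap Z_i$, and $Y_i=Y\cap Z_i$. Let $\mu_i$ be a witness for $Z_i$.

In Cases 1 and 2, we list only some of the pairs. Each time, the unlisted elements of $Z_1$ and those of $Z_2$ include the same number, $m$, of elements of $E_X$. We complete the pairing with pairs that lie in $E_X$ or in $E_Y$. A selection that contains $j$ listed elements of $E_X$ then has level $|X|-m-j$.

\smallskip
\noindent\emph{Case 1: the two levels are both positive or both nonpositive.} By switching sides, we may assume that both are positive. The arcs of $\mu_1$ go from $X_2$ to $Y_1$, and those of $\mu_2$ go from $X_1$ to $Y_2$, so all of these arcs are disjoint. Pair the ends of each of them. Here $m=|X|-\delta(Z_1)-\delta(Z_2)$, so the level of a selection is the number of heads that it contains. If this number is positive, then the corresponding arcs form a witness. If it is zero, then any arc from one of the heads to one of the tails is a witness. So the pairing is good if there is such an arc.

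If there is no such arc, then each tail has an arc to each head. Choose $x_2\to y_1$ in $\mu_1$ and $x_1\to y_2$ in $\mu_2$, and replace their two pairs by $\{x_1,x_2\}$ and $\{y_1,y_2\}$. A selection that contains $h$ of the other heads has level $h+1$. The corresponding $h$ arcs, along with the arc from the omitted vertex of $\{x_1,x_2\}$ to the chosen vertex of $\{y_1,y_2\}$, form a witness.

\smallskip
The common elements of $Z_1$ and $Z_2$ are in $A'\cup B'$. For the remaining cases, switch sides if needed so that one of them is in $B'$. Then index the two sets so that $\delta(Z_1)=p\geq1$ and $1-\delta(Z_2)=q\geq1$. Thus, $\mu_1$ consists of $p$ arcs from $X_2$ to $Y_1$, and $\mu_2$ consists of $q$ arcs from $Y_1$ to $X_2$. Since both sets meet $B'$, equation (\ref{eq:level}) gives
\begin{equation}\label{eq:slack}
|X_2|\geq p+1\qquad\text{and}\qquad|X_1|+q\geq2.
\end{equation}

\smallskip
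\noindent\emph{Case 2: $p=q=1$.} Here $|X_2|\geq2$ and $X_1\neq\emptyset$. In the pairings below, $m=|X|-2$.

First assume that there is a path $x\to y\to x'$ with $y\in Y_1$ and $x,x'\in X_2$. Fix $x''\in X_1$. If $y\to x''$, use the pairs $\{y,x\}$ and $\{x'',x'\}$. If $x''\to y$, use $\{y,x'\}$ and $\{x'',x\}$. In either case, a selection that contains $y$ has level $1$ and omits an in-neighbor of $y$. A selection that omits $y$ has level $0$ and contains an out-neighbor of $y$. So the pairing is good.

Now assume that there is no such path. Then $Y_1$ is the disjoint union of a set $Y^+$, whose vertices have arcs to all of $X_2$, and a set $Y^-$, whose vertices have arcs from all of $X_2$. The witnesses show that both sets are nonempty. The in-neighbors of the vertices in $Y^+$ are in $X_1$. Together with $Y^+$, they form a subset of $Z_1$; it is not closed since $P\not\subseteq Z_1$. So there is a path $y'\to x''\to y^+$ with $y^+\in Y^+$, $x''\in X_1$, and $y'\in Y^-\cup Y_2$.

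If $y'\in Y_2$, set $e=y'$ and choose any $y^-\in Y^-$. If $y'\in Y^-$, set $y^-=y'$ and choose any $e\in(Z_2-Z_1)\cap E_Y$. Such an $e$ exists since $|Z_2\cap E_Y|=|Z_1\cap E_Y|-1$ and $y^+,y^-\in Z_1-Z_2$. Choose distinct vertices $x,x'\in X_2$, and use the pairs
$$\{y^+,x\},\qquad\{y^-,x'\},\qquad\{x'',e\}.$$
Note that a selection that contains $x'$ and $x''$ omits $y'$. The table gives a witness for each selection.
$$\begin{array}{l|c|l}
\text{vertices chosen from }\{x,x',x''\}&\text{level}&\text{witness}\\ \hline
\text{none}&2&x''\to y^+,\ \ x'\to y^-\\
x\text{ only, or }x''\text{ only}&1&x'\to y^-\\
x'\text{ only}&1&x''\to y^+\\
x\text{ and one other}&0&y^+\to x\\
x'\text{ and }x''&0&y'\to x''\\
\text{all three}&-1&y^+\to x,\ \ y'\to x''
\end{array}$$

\smallskip
\noindent\emph{Case 3: $\max\{p,q\}\geq2$.} The arcs of $\mu_1\cup\mu_2$ form disjoint paths and cycles, which we call \emph{pieces}. Along a piece, the arcs alternate between the two witnesses, and the vertices alternate between $V_1$ and $V_2$. We apply Lemma \ref{lem:arc}, with the indices interchanged if needed, in each of four situations.

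\smallskip
(a) \emph{Some piece is a path with at least three arcs.} Its first and third arcs are in the same witness, and its third and fourth vertices are in different sets $V_i$. So condition (1) of Lemma \ref{lem:arc} holds for its first arc.

\smallskip
(b) \emph{Some piece is a single arc $u\to w$, and its witness has another arc $u'\to w'$.} It suffices to show that one of the sets $R^+$ and $R^-$ in Lemma \ref{lem:arc} meets both $V_1$ and $V_2$. If there is no path from $w$ to $u$, then $\Delta$ has an obstruction and $Q-w\subseteq R^+$; by our assumption, $Q-w$ meets both $V_1$ and $V_2$. Otherwise, take a path from $w$ to $u$. Its interior lies in $R^+\cap R^-$ and meets both $X$ and $Y$. Each of $u'$ and $w'$ is joined by an arc to an interior vertex, and so is in $R^+\cup R^-$. Thus, $R^+$ and $R^-$ intersect, and their union meets both $V_1$ and $V_2$. It follows that one of them meets both.

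\smallskip
(c) \emph{We have $p,q\geq2$, and some piece is a path $u\to v\to w$.} Say $u,w\in V_i$ and $v\in V_j$. Let $\alpha$ be the witness that contains $u\to v$, and $\beta$ the one that contains $v\to w$. Let $R$ be the set of vertices other than $v$ that can be reached from $v$ in $\Delta-u$. Since $w\in R$, condition (1) holds for $u\to v$ unless $R\subseteq V_i$, so assume that $R\subseteq V_i$.

Let $v'\to w'$ be another arc of $\beta$, so $v'\in V_j$ and $w'\neq u$. It suffices to find a path from $w'$ to $v$ that avoids $w$. Indeed, both $u$ and $v'$ then have paths to $v$ in $\Delta-w$, so condition (2) holds for $v\to w$. We may therefore assume that $v\to w'$, so $w'\in R$. The vertex $w'$ is on no arc of $\alpha$, since the head of such an arc would be in $R\cap V_j$. Also, $v'\to w$ since $v'\notin R$. We can thus interchange the roles of $w$ and $w'$ by replacing $v\to w$ and $v'\to w'$ in $\beta$ by $v\to w'$ and $v'\to w$.

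Since $Q$ meets $V_j$, there is a path from $\{w,w'\}$ to $V_j$. Take a shortest one. After the interchange, if needed, it starts at $w'$ and avoids $w$. Since $R\subseteq V_i$, it either ends at $v$ or passes through $u$. As $u\to v$, in both cases we get the path that we need.

\smallskip
(d) \emph{All pieces are cycles.} By (\ref{eq:slack}), some vertex $x\in X_2$ is on no piece. Let $y$ be a vertex of $Y_1$ on a piece. If $x\to y$, use this arc in place of the arc of $\mu_1$ with head $y$. If $y\to x$, use it in place of the arc of $\mu_2$ with tail $y$. The cycle becomes a path with at least four arcs, so (a) applies.

\smallskip
These situations exhaust Case 3. If $p\neq q$, then some piece has more arcs from the larger witness than from the smaller one, so (a) or (b) applies. If $p=q$, then each piece that is a path falls under (a), (b), or (c).
\end{proof}

\subsection{Critical graphs with obstructions}

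In this subsection, we assume that $P\neq Q$. The selections from a good pairing can then violate (\ref{eq:guards}). To deal with this, we split each member of $\mcB(\Delta)$ into a part that serves $V-Q$ and a part that serves $Q$.

\begin{lemma}\label{lem:K}
The transversals of $(S_v:v\in V-Q)$ that do not contain $P$ are the bases of a base-orderable matroid $K$ on $E$.
\end{lemma}

\begin{proof}
Let $T$ be the transversal matroid on $E$ that $(S_v:v\in P)$ presents. Since $P$ is closed, each element of $B-P$ is in exactly those sets of this presentation that $X\cap P$ indexes, and each element of $A-P$ is in exactly those that $Y\cap P$ indexes. We need two observations.
\begin{enumerate}
\item[(i)] For $u,v\in P$, the set $P-u$ is a transversal of $(S_w:w\in P-v)$. Thus, $P-u+g$ is a basis of $T$ for all $g\in E-P$.
\item[(ii)] For distinct $u,e\in P$, and for $g\in A-P$ and $g'\in B-P$, the set $P-u-e+g+g'$ is a basis of $T$.
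\end{enumerate}
For (i), take a path in $P$ from $u$ to $v$. Match each of its vertices other than $u$ to its predecessor, and match each other vertex of $P$ to itself. For (ii), match each vertex of $P-u-e$ to itself; if $u$ and $e$ are on the same side, then rematch an out-neighbor of $u$ in $P$ to $u$. One unmatched index is now in $X$ and the other is in $Y$, so we can match $g'$ and $g$ to them.

The bases of $T$ other than $P$ are the bases of a matroid $T'$. Indeed, if an exchange $Z_1-e+f$ between two of them, $Z_1$ and $Z_2$, gives $P$, then by (i) we can use any element of $Z_2-P$ in place of $f$.

We claim that $T'$ is base-orderable. Let $Z_1$ and $Z_2$ be bases of $T'$. Any exchange ordering for them in $T$ is also one in $T'$ unless, up to symmetry, $Z_1=P-u+g$ with $u\in Z_2$ and $g\notin Z_2$. So assume that $Z_1$ has this form, say with $g\in B-P$.

First assume that $Z_2$ contains some $g'\in B-P$. Then $Z_2-g'$ is a transversal of $(S_w:w\in P-v)$ for some $v\in X\cap P$. By (i), so is $Z_1-g$. Take an exchange ordering for these two sets in the matroid that this system presents, and adjoin the pair $\{g,g'\}$. Each exchange gives a basis of $T$ that contains $g$ or $g'$, and so gives a basis of $T'$.

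Now assume that $Z_2-P\subseteq A$. By (i) and (ii), the set $Z_1-e+f$ is a basis of $T'$ for all $e\in Z_1-Z_2$ and $f\in Z_2-Z_1$, except when $(e,f)=(g,u)$. By part (1) of Lemma \ref{lem:brualdi}, there is an $f_0\in Z_2-Z_1$ for which $Z_1'=Z_1-g+f_0$ and $Z_2-f_0+g$ are bases of $T'$. By part (2), there is a bijection $\pi:Z_2-Z_1'\to Z_1'-Z_2$ for which each set $Z_2-f+\pi(f)$ is a basis of $T'$. The pairs $\{\pi(f),f\}$ and $\{g,f_0\}$ form an exchange ordering. This proves the claim.

Let $K$ be the union of $T'$ and the transversal matroid that $(S_v:v\in V-(P\cup Q))$ presents. These two matroids have disjoint bases, since $X-Q$ together with $|Y-Q|$ elements of $A'$ is a transversal of $(S_v:v\in V-Q)$. A vertex of $P$ is in $S_v$ only when $v\in P$, so the bases of $K$ are as stated. By Lemma \ref{lem:classes}, $K$ is base-orderable.
\end{proof}

Call a subset of $Q\cup A'\cup B'$ of size $|Q|-1$ \emph{$Q$-admissible} if it contains a transversal of $(S_x:x\in X\cap Q)$ and a transversal of $(S_y:y\in Y\cap Q)$. No arc leaves $Q$, so these are the admissible sets for the subgraph of $\Delta$ on $Q\cup A'\cup B'$, with $|Q|-1$ and $|X\cap Q|$ in place of $r$ and $k$. Each such set has a witness, and so meets $Q$.

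\begin{lemma}\label{lem:decomp}
A set is in $\mcB(\Delta)$ if and only if it is the disjoint union of a basis of $K$ and a $Q$-admissible set.
\end{lemma}

\begin{proof}
Such a union has $r$ elements, contains transversals of both $(S_x:x\in X)$ and $(S_y:y\in Y)$, and satisfies (\ref{eq:guards}). So it is in $\mcB(\Delta)$.

For the converse, fix $Z\in\mcB(\Delta)$. By switching sides, we may assume that $\delta(Z)\geq1$. Given a witness $\mu$, let $Y^*$ consist of $Y-Z$ and the heads of the arcs in $\mu$. By (\ref{eq:level}), we have $|Y^*|=|Z\cap A'|+1$. For any $y\in Y^*$, we get a matching of $Z$ onto the sets $S_v$ with $v\in V-y$ as follows. Match each head of an arc in $\mu$ to its tail, and each other vertex of $Z\cap V$ to itself. Match $Z\cap B'$ to the remaining vertices of $X-Z$, and $Z\cap A'$ to $Y^*-y$.

It suffices to choose $\mu$ and $y\in Y^*\cap Q$ so that the element that is matched to some $x\in X\cap Q$ is in $S_y$. The elements that are matched into $Q-y$ then form a $Q$-admissible set, and the others form a basis of $K$.

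If a backward arc $y\to x$ in $Q$ enters $Z$, then this $y$ and $x$ work for any $\mu$. If some arc $x\to y$ of $\mu$ lies in $Q$, then its ends work. If no arc of $\mu$ lies in $Q$ but a forward arc $x\to y$ in $Q$ enters $Z$, then $x$ is on no arc of $\mu$. We can then put $x\to y$ in $\mu$, in place of the arc with head $y$ if there is one, and in place of any arc otherwise.

Finally, assume that no arc in $Q$ enters $Z$. Since $Q$ is strongly connected and meets $Z$, we have $Q\subseteq Z$. The tails of the arcs in $\mu$ are then outside $Q$, so they have arcs to all of $Y\cap Q$. We may thus choose $\mu$ to have a head $y$ in $Q$. Any out-neighbor $x$ of $y$ is matched to itself and is in $S_y$, as needed.
\end{proof}

We can now treat the pairs for which a single exchange could violate (\ref{eq:guards}).

\begin{lemma}\label{lem:guard}
Let $Z_1$ and $Z_2$ be in $\mcB(\Delta)$. They have an exchange ordering in $\mcB(\Delta)$ if either
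\begin{enumerate}
\item $Z_1\cap Q=\{w\}$ for some $w\notin Z_2$, or
\item $P-Z_1=\{u\}$ for some $u\in Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, it suffices to treat condition (1). By Lemma \ref{lem:decomp}, each $Z_i$ is the disjoint union of a basis $Z_i^K$ of $K$ and a $Q$-admissible set $Z_i^Q$. We first arrange that $Z_2^Q\neq Q-w$.

Assume that $Z_2^Q=Q-w$. Since $P\not\subseteq Z_2$, we have $Z_2\neq V-w$, so $Z_2^K$ meets $A'\cup B'$. By switching sides, we may assume that it contains some $b\in B'$. If $w\in X$, choose an arc $w\to y$; if $w\in Y$, choose a path $w\to x\to y$. In both cases, $y\in Y\cap Q$, and we choose an arc $y\to x'$. The set $Q-w-y+b$ is $Q$-admissible. In the first case, it has level $0$ and witness $y\to x'$. In the second case, it has level $-1$, and $w\to x$ and $y\to x'$ form a witness. Also, $y$ is in $S_v$ for all $v\in X-Q$, so $Z_2^K-b+y$ is a basis of $K$. We can thus interchange $b$ and $y$ between the two parts of $Z_2$.

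Now $Z_2^Q$ has $|Q|-1$ elements, omits $w$, and is not $Q-w$, so some $z\in Q-w$ is in neither $Z_1^Q$ nor $Z_2^Q$. Both sets meet $Q$, which is $\sigma^*(z)$. By Corollary \ref{cor:never}, they are bases of a strongly base-orderable matroid $H$ whose bases are all $Q$-admissible. Extend $H$ to $E$ by loops. The union $K\vee H$ is base-orderable by Lemma \ref{lem:classes}, and $Z_1$ and $Z_2$ are among its bases. By Lemma \ref{lem:decomp}, all of its bases are in $\mcB(\Delta)$, so the result follows.
\end{proof}

\section{Applications}\label{sec:applic}

We now return to arbitrary critical graphs. Our first application is Ingleton's conjecture.

\begin{thm}\label{thm:main}
For every critical graph $\Delta$, the family $\mcB(\Delta)$ is the family of bases of a matroid $M(\Delta)$ on $A\cup B$. The sets $A$ and $B$ are bases of $M(\Delta)$, their basis-exchange digraph is $\Delta$, and $M(\Delta)$ is an excluded minor for base-orderability.
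\end{thm}

\begin{proof}
We first prove the following statement.
\begin{enumerate}
\item[(\ref{thm:main}.1)] \emph{Any two intersecting sets $Z_1,Z_2\in\mcB(\Delta)$ have an exchange ordering in $\mcB(\Delta)$. If $\Delta$ has no obstruction, then they have a strong one.}
\end{enumerate}
When $\Delta$ has an obstruction, we may assume that neither condition in Lemma \ref{lem:guard} holds, for either order of the two sets. Then no single exchange can violate (\ref{eq:guards}), so every good pairing is an exchange ordering. When $\Delta$ has no obstruction, every good pairing is a strong exchange ordering. In both cases, it suffices to find a good pairing.

If some $z\in V$ is in both sets, then (\ref{eq:PQ}) and (\ref{eq:guards}) show that Lemma \ref{lem:twice} applies. If some $z\in V$ is in neither set, then they show that Corollary \ref{cor:never} applies. Otherwise, each vertex of $V$ is in exactly one of the two sets. If $\Delta$ has an obstruction, then, since condition (1) of Lemma \ref{lem:guard} fails, each set contains at least two vertices of $Q$. So Theorem \ref{thm:split} applies. This proves (\ref{thm:main}.1).

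Statement (\ref{thm:main}.1) gives the basis-exchange axiom for intersecting sets. Let $Z_1$ and $Z_2$ be disjoint members of $\mcB(\Delta)$, so they are complements, and fix $e\in Z_1$. By symmetry, we may assume that $e\in A$. For $b\in B'$, Lemma \ref{lem:neighbors} shows that $B$ and $A-e+b$ are two members of $\mcB(\Delta)$ that omit $e$. One of them, say $Z_3$, is not $Z_2$, and so meets $Z_1$. By (\ref{thm:main}.1), there is an $f\in Z_3-Z_1\subseteq Z_2$ with $Z_1-e+f\in\mcB(\Delta)$. Thus, $M(\Delta)$ is a matroid.

Lemma \ref{lem:neighbors} gives the assertions about $A$ and $B$. Since $|X|>|B'|$, each pairing of $A$ and $B$ pairs some vertex of $X$ with a vertex of $Y$. These vertices are joined by an arc, so the pairing is not an exchange ordering. Hence $M(\Delta)$ is not base-orderable.

Write a proper minor of $M(\Delta)$ as $M(\Delta)/I\backslash J$, with $I$ independent and $J$ coindependent. Adjoining $I$ to two bases of this minor gives two bases of $M(\Delta)$ that contain $I$ and avoid $J$. Since $I\cup J\neq\emptyset$ and $|E|=2r$, these bases intersect. By (\ref{thm:main}.1), the minor is base-orderable.
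\end{proof}

Obstructions also determine what happens for strong base-orderability.

\begin{thm}\label{thm:sbo}
The matroid $M(\Delta)$ is an excluded minor for strong base-orderability if and only if $\Delta$ has no obstruction.
\end{thm}

\begin{proof}
If $\Delta$ has no obstruction, then the last paragraph of the proof above, with the second assertion of (\ref{thm:main}.1), shows that all proper minors of $M(\Delta)$ are strongly base-orderable.

Now assume that $\Delta$ has an obstruction. Choose a backward arc $y'\to x'$ in $Q$. By Lemma \ref{lem:neighbors}, the set $Z=B-y'+x'$ is a basis. Assume that $A$ and $Z$ have a strong exchange ordering. The set $P$ lies in their symmetric difference, and no selection contains $P$, so some pair $\{x,y\}$ lies in $P$, where $x\in X$ and $y\in Y$. Since $A-x+y$ is a basis, $x\to y$. The basis $Z-y+x$ has level $-1$, so there are two disjoint arcs from $\{y,y'\}$ to $\{x,x'\}$. However, $y\not\to x$, and $y'\not\to x$ since $P$ is closed. This contradiction shows that $M(\Delta)/x'$ is not strongly base-orderable.
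\end{proof}

Ingleton also asserted that all excluded minors for base-orderability are specializations of the matroids $M(\Delta)$. The next result confirms this for the weak order, and so shows that the conditions in (\ref{eq:guards}) are forced. By Lemma \ref{lem:critical}, it applies to every excluded minor.

\begin{thm}\label{thm:freest}
Let $N$ be an excluded minor for base-orderability whose ground set is the union of disjoint bases $A$ and $B$. If a critical graph $\Delta$ is a subgraph of $\Omega^N_{A,B}$, then every basis of $N$ is a basis of $M(\Delta)$.
\end{thm}

\begin{proof}
Let $Z$ be a basis of $N$. Part (2) of Lemma \ref{lem:brualdi} gives a bijection $\pi:A-Z\to Z-A$ for which each set $A-e+\pi(e)$ is a basis of $N$. For $x\in X-Z$, we have $\pi(x)\not\to x$, so $\pi(x)\in S_x$. Thus, $Z$ contains a transversal of $(S_x:x\in X)$. Likewise, it contains one of $(S_y:y\in Y)$, so $Z$ is admissible.

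It remains to verify (\ref{eq:guards}) when $P\neq Q$. We show that $P$ is dependent in $N$. The dual $N^*$ is also an excluded minor, and $\Omega^{N^*}_{A,B}$ is the reverse of $\Omega^N_{A,B}$. So the same argument shows that $Q$ is dependent in $N^*$, that is, $Q$ meets every basis of $N$.

Assume that $P$ is independent. Each vertex of $Y\cap P$ has arcs to all of $X-P$, so $P$ lies in the flat $F=\cl_N(A'\cup(X\cap P))$. Extend $P$ to a basis of $F$ using elements of $A'$, and adjoin $X-P$. This gives a basis $A_1$ of $N$ with $\cl_N(A_1-x)=\cl_N(A-x)$ for all $x\in X-P$. Construct $B_1$ from $B$ in the same way, so $A_1\cap B_1=P$.

Fix $x\in X-P$ and $y\in Y-P$. If $y\to x$, then $A_1-x+y$ is not a basis; if $x\to y$, then $B_1-y+x$ is not a basis. Since $|X-P|+|Y-P|=|A_1-B_1|+1$, each pairing of $A_1$ and $B_1$ contains such a pair $\{x,y\}$. Thus, the proper minor $N/P$ is not base-orderable, which is a contradiction.
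\end{proof}

We end with a lower bound on the number of excluded minors.

\begin{cor}
There are at least $2^{r^2/4-O(r\log r)}$ pairwise non-isomorphic matroids of rank $r$, on $2r$ elements, that are excluded minors for both base-orderability and strong base-orderability.
\end{cor}

\begin{proof}
Fix $A$, $B$, $X$, and $Y$ so that $|X|$ and $|Y|$ differ by at most one; then $|X||Y|\geq r^2/4$. Fix a $4$-cycle in $V$. For each other vertex of $V$, fix one arc to this cycle and one arc from it. This fixes $2r-2$ arcs, and every way to orient the remaining edges gives a critical graph with no obstruction. By Theorems \ref{thm:main} and \ref{thm:sbo}, these graphs give at least $2^{r^2/4-2r}$ distinct matroids on $A\cup B$, each of which is an excluded minor for both classes. Each isomorphism class contains at most $(2r)!$ of them.
\end{proof}

\end{document}
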